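\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\sL}{\mathscr L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Th}{Th}

\title{Isomorphic equivalence of $\sL_1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We settle the case $p=1$ of the problem of counting the infinite
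  dimensional $\sL_p$-spaces up to isomorphism of ultrapowers.
  For $1<p<\infty$ there is a single class, by a theorem of Stern.
  For $p=1$ we show that there are exactly $2^{\aleph_0}$, already
  among the subspaces of $\ell_1$.

  The proof determines, up to a factor of $21$, the Banach--Mazur
  distance between ultrapowers of the $\sL_1$-spaces of Johnson and
  Lindenstrauss.
  It also shows that no ultrapower of Lindenstrauss's subspace of
  $\ell_1$ is complemented in its bidual, or in a Banach lattice.

  Using the Banach--Mazur distance between complete theories, we deduce
  that the classification of all Banach spaces up to isomorphism of
  ultrapowers reduces to that of the $\sL_1$-spaces.
  For separable spaces both problems are Borel bireducible with the
  universal $K_\sigma$ equivalence relation.
\end{abstract}

\maketitle

\section*{Introduction}

Two Banach spaces are \emph{isomorphically equivalent}, or have the same
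\emph{ultratype}, if they have isomorphic ultrapowers.
This relation, studied by Stern \cite{Ste}, Henson and Moore \cite{HM}
and Heinrich and Henson \cite{HH}, is the isomorphic counterpart of
elementary equivalence.
The $\sL_p$-spaces are a natural test of how much it sees, since for a
fixed $p$ the infinite dimensional ones cannot be told apart by their
finite dimensional subspaces.
For $1<p<\infty$ Stern \cite{Ste} proved that every $\sL_p$-space has an
ultrapower isomorphic to a space $L_p(\mu)$, so they form a single
ultratype.
His theorem leaves out the two endpoints.
For $p=\infty$ the Gurari\u\i\ space and $c_0$ have different
ultratypes, and the number of ultratypes is asked for in
\cite[Problem~1]{ACCGM}, where the question is traced back to
\cite{HM,HH}.

We are concerned with the other endpoint, $p=1$.
Up to isomorphism there are many $\sL_1$-spaces.
Lindenstrauss \cite{Lin64} showed that the kernel $D$ of a quotient map
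from $\ell_1$ onto $L_1$ is not complemented in its bidual, and by
iterating the construction he obtained infinitely many non isomorphic
$\sL_1$-spaces \cite{Lin70}.
Johnson and Lindenstrauss \cite{JL} then produced a continuum of them.
These results exploit the difference between $\ell_1$ and $L_1$, which
is precisely what ultrapowers erase: $\ell_1$ and $L_1$ have the same
ultratype.
We know of no earlier proof that infinite dimensional $\sL_1$-spaces
have more than one ultratype.

We show that they have exactly $2^{\aleph_0}$.
The difficulty is that an operator between ultrapowers need not be an
ultraproduct of operators.
However, an operator between two spaces of the form $L_1(\mu)$ sends an
order interval into an order interval.
In an ultrapower of $\ell_1$ the latter is determined by a single
element, and this element does come from a family of finitely supported
vectors.
Enough of the discreteness of $\ell_1$ survives in this way.

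Section~\ref{sec:kernels} contains the standard facts about kernels of
surjections that we need, with explicit constants.
In Section~\ref{sec:order} we turn the observation above into a seminorm
on operators, and deduce that no ultrapower of $D$ is complemented in
its bidual.
In particular Stern's theorem fails for $p=1$.
In Section~\ref{sec:JL} we consider Johnson--Lindenstrauss spaces $X_S$,
indexed by countable sets $S\subseteq[0,\infty)$ containing $0$.
Our main result, Theorem~\ref{thm:main}, says that for every ultrafilter
$\cU$
\begin{gather*}
  \tfrac1{21}\,e^{d_H(S,S')}
  \leq d\bigl((X_S)_\cU,(X_{S'})_\cU\bigr)
  \leq d(X_S,X_{S'})
  \leq e^{d_H(S,S')},
\end{gather*}
where $d_H$ is the Hausdorff distance and $d$ the Banach--Mazur
distance.
In Section~\ref{sec:subspaces} we transfer this to subspaces of
$\ell_1$, and show that Lindenstrauss's iterated kernels have distinct
ultratypes.

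Section~\ref{sec:complexity} contains an application.
To every infinite dimensional Banach space we associate a separable
$\sL_1$-space, in such a way that the least distance between ultrapowers
is preserved up to a factor of $21$.
Here we use the Banach--Mazur distance on spaces of types from
\cite{BY08}.
It follows that isomorphic equivalence of separable Banach spaces is
Borel bireducible with the universal $K_\sigma$ equivalence relation,
and that this complexity is attained on $\sL_1$-spaces.
The closest earlier result is that of Gao, Jackson and Sar\i\
\cite{GJS}, who found the same complexity for the coarser relation of
local equivalence.
All our examples lie in a single class of that relation.

\medskip

Banach spaces are real, operators are bounded and linear, and
$L_1=L_1[0,1)$.
An \emph{$L$-space} is a Banach lattice of the form $L_1(\mu)$.
A \emph{quotient map} is an operator sending the open unit ball onto the
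open unit ball.
A space is $\sL_{1,C}$ if each finite dimensional subspace is contained
in one at distance at most $C$ from some $\ell_1^n$.
It is $\sL_{1,C+}$ if it is $\sL_{1,C'}$ for all $C'>C$, and $\sL_1$ if
it is $\sL_{1,C}$ for some $C$.
By a small perturbation, the closure of an increasing union of subspaces
at distance at most $C$ from spaces $\ell_1^n$ is $\sL_{1,C+}$.

For ultrapowers we refer to \cite{Hei}.
All ultrafilters are countably incomplete, which costs nothing since one
can always pass to a further ultrapower.
The class of a bounded family $(x_j)$ is denoted $[x_j]$.
We put
\begin{gather*}
  d_u(X,Y)=\inf_{\cU,\cV} d(X_\cU,Y_\cV).
\end{gather*}
By \cite[Section~4]{ACCGM}, $d_u(X,Y)<\infty$ if and only if $X_\cU$ and
$Y_\cU$ are isomorphic for a single $\cU$, and this is an equivalence
relation.

\section{Locally complemented kernels}
\label{sec:kernels}

Our spaces are all kernels of surjections defined on $L$-spaces, and we
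need to replace operators between such kernels with operators between
$L$-spaces.
The method goes back to \cite{Lin64}, and the terminology to
\cite{Kal}.
We start by recalling the following (see \cite{Hei} and
\cite[Sections 1.b and 1.c]{LT}).

\begin{fct}
  \label{fct:basic}
  \begin{enumerate}
  \item Closed sublattices, $\ell_1$-sums and ultrapowers of $L$-spaces
    are $L$-spaces, the lattice operations in an ultrapower being
    computed on representatives.
  \item Every $L$-space is the range of a norm one projection on its
    bidual.
  \item If $Q\colon A\to B$ is a surjective operator then so is $Q_\cU$,
    and $\ker Q_\cU=(\ker Q)_\cU$.
    If $Q$ is a quotient map then so is $Q_\cU$.
  \end{enumerate}
\end{fct}

\begin{dfn}
  Let $C\geq1$.
  A closed subspace $X\subseteq A$ is \emph{$C$-locally complemented}
  if for every finite dimensional $E\subseteq A$ and $\varepsilon>0$
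  there is $\theta\colon E\to X$ of norm at most $C+\varepsilon$ which
  is the identity on $E\cap X$.
\end{dfn}

\begin{lem}
  \label{lem:local}
  Let $X$ be $C$-locally complemented in $A$.
  \begin{enumerate}
  \item The space $X_\cU$ is $C$-locally complemented in $A_\cU$, and so
    is $X\oplus_1L$ in $A\oplus_1L$ for every Banach space $L$.
  \item If $W$ is the range of a projection of norm $M$ on $W^{**}$,
    then every $u\colon X\to W$ extends to an operator $A\to W$ of norm
    at most $CM\|u\|$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Given a finite dimensional $E\subseteq A_\cU$, choose a basis of $E$
  extending a basis of $E\cap X_\cU$.
  Choose representatives for its members, taking them in $X$ for those
  which lie in $X_\cU$.
  Let $E_j\subseteq A$ be the span of the $j$th coordinates and
  $\theta_j\colon E_j\to X$ as in the definition.
  Then the ultraproduct of the $\theta_j$, restricted to $E$, is as
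  required.
  For $E\subseteq A\oplus_1L$ use $\theta\oplus\id_L$, where $\theta$ is
  chosen for the projection of $E$ to $A$.

  For the second item, choose $\theta_{E,\varepsilon}$ for every pair
  $(E,\varepsilon)$, and an ultrafilter refining the order filter on
  the directed set of these pairs.
  The weak$^*$ limit of $u\theta_{E,\varepsilon}(a)$ defines an operator
  $A\to W^{**}$ of norm at most $C\|u\|$ extending $u$.
  Compose it with the projection.
\end{proof}

\begin{lem}
  \label{lem:criterion}
  Let $Q\colon A\to B$ be surjective, with $\|Q\|\leq1$.
  Assume that there are increasing subspaces $B_n\subseteq B$ with dense
  union, and operators $s_n\colon B_n\to A$ with $Qs_n=\id$ and
  $\|s_n\|\leq C$.
  Then $\ker Q$ is $(1+C)$-locally complemented in $A$.
\end{lem}
\begin{proof}
  Let $E\subseteq A$ be finite dimensional and let $(y_i)$ be a basis of
  $Q(E)$.
  Choose $y_i'$ close to $y_i$, all in one $B_n$.
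  Since $Q$ is open, there are small $z_i\in A$ with $Qz_i=y_i-y_i'$.
  Then $sy_i=s_ny_i'+z_i$ defines a right inverse $s\colon Q(E)\to A$
  of $Q$, and $\|s\|\leq C+\varepsilon$ if the approximation is good
  enough.
  Take $\theta=\id-sQ$.
\end{proof}

The next lemma is a form of Schanuel's lemma.

\begin{lem}
  \label{lem:schanuel}
  Let $Q\colon A\to B$ and $Q'\colon A'\to B'$ be surjective operators
  defined on $L$-spaces, with $C$-locally complemented kernels $X$ and
  $X'$.
  Let $u\colon X\to X'$ and $w\colon X'\to X$ satisfy $wu=\id_X$.
  Then there are operators
  $\tilde u\colon A\to A'$, $\tilde w\colon A'\to A$,
  $v\colon B\to B'$, $v'\colon B'\to B$ and $h\colon B\to A$ such that
  \begin{gather*}
    vQ=Q'\tilde u,\qquad v'Q'=Q\tilde w,\qquad v'v=\id_B+Qh.
  \end{gather*}
  In particular, $B$ is isomorphic to a complemented subspace of
  $B'\oplus A$.
  If $Q$ and $Q'$ are quotient maps then we may also require that
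  \begin{gather*}
    \|\tilde u\|,\|v\|\leq C\|u\|,\qquad
    \|\tilde w\|,\|v'\|\leq C\|w\|,\qquad
    \|h\|\leq 1+C^2\|u\|\|w\|.
  \end{gather*}
\end{lem}
\begin{proof}
  View $u$ and $w$ as taking values in the $L$-spaces $A'$ and $A$, and
  extend them to $\tilde u$ and $\tilde w$ by Lemma~\ref{lem:local}.
  The operators $Q'\tilde u$ and $\tilde w\tilde u-\id_A$ vanish on $X$,
  so they are of the form $vQ$ and $hQ$.
  Likewise $Q\tilde w=v'Q'$.
  Factoring through a quotient map preserves the norm, whence the
  estimates.
  Now $v'vQ=Q\tilde w\tilde u=Q+QhQ$, and $Q$ is onto.
  Finally, $\id_B$ is the composition of $b\mapsto(vb,hb)$ with
  $(b',a)\mapsto v'b'-Qa$.
\end{proof}

For the spaces in question, the usual notions of complementation agree.

\begin{lem}
  \label{lem:complemented}
  Let $X$ be locally complemented in an $L$-space $A$.
  Then the following are equivalent:
  \begin{enumerate}
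  \item $X$ is complemented in its bidual.
  \item $X$ is complemented in $A$.
  \item $X$ is isomorphic to a complemented subspace of a Banach
    lattice.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (i) $\Rightarrow$ (ii) apply Lemma~\ref{lem:local} to $\id_X$.
  The implication (ii) $\Rightarrow$ (iii) is clear.

  For (iii) $\Rightarrow$ (i) we use a renorming in the manner of
  \cite{FJT}.
  Let $G$ be a Banach lattice, and let $u\colon X\to G$ and
  $w\colon G\to X$ satisfy $wu=\id_X$.
  Then $\|z\|'=\sup\{\|wy\|\colon |y|\leq|z|\}$ is a lattice seminorm on
  $G$, and $\|wz\|\leq\|z\|'\leq\|w\|\|z\|$.
  Thus $\id_X$ factors through the Banach lattice $G'$ obtained from
  $(G,\|\cdot\|')$ by separation and completion.
  As a subspace of an $L$-space, $X$ has cotype $2$.
  So for some $c>0$, whenever $|y_k|\leq z_k$ we have
  \begin{gather*}
    \Bigl\|\sum_k z_k\Bigr\|'
    \geq\max_{\pm}\Bigl\|\sum_k\pm wy_k\Bigr\|
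    \geq c\Bigl(\sum_k\|wy_k\|^2\Bigr)^{1/2}.
  \end{gather*}
  Hence $\|\sum z_k\|'\geq c\bigl(\sum(\|z_k\|')^2\bigr)^{1/2}$ for all
  positive $z_k$ in $G$, and therefore in $G'$.
  It follows that norm bounded increasing sequences in $G'$ converge.
  Such a lattice is complemented in its bidual
  \cite[Theorem~1.c.4]{LT}, and this property passes to complemented
  subspaces.
\end{proof}

\section{Order intervals in ultrapowers}
\label{sec:order}

We fix a particular quotient map from $\ell_1$ onto $L_1$, and show that
its ultrapowers remain far from having a right inverse.

\begin{dfn}
  Let $\cI_n$ be the set of dyadic subintervals of $[0,1)$ of length
  $2^{-n}$, let $\cI=\bigcup_{n\geq0}\cI_n$, and let $(\delta_I)$ be the
  unit vector basis of $\ell_1(\cI)$.
  Define $q\colon\ell_1(\cI)\to L_1$ and
  $\sigma_n\colon L_1\to\ell_1(\cI)$ by
  \begin{gather*}
    q\delta_I=\frac{\one_I}{|I|},
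    \qquad
    \sigma_nf=\sum_{I\in\cI_n}\Bigl(\int_If\Bigr)\delta_I.
  \end{gather*}
  Then $\bE_n=q\sigma_n$ is the conditional expectation with respect to
  $\cI_n$.
  Let $\Pi_n$ be the coordinate projection of $\ell_1(\cI)$ onto
  $\ell_1(\bigcup_{m\leq n}\cI_m)$.
  We put $D=\ker q$.
\end{dfn}

All these operators are contractions, and $\bE_nq\Pi_m=q\Pi_m$ for
$m\leq n$.
Since $\bE_nf\to f$, the operator $q$ is a quotient map.
By Lemma~\ref{lem:criterion}, $D$ is $2$-locally complemented in
$\ell_1(\cI)$.

For a countable set $\Gamma$ let $P_\Gamma$ and $F_\Gamma$ be the
$\ell_1$-sums of $\Gamma$ copies of $\ell_1(\cI)$ and of $L_1$,
respectively.
The operators above act on these coordinatewise, with the same
properties, and we keep their names.
We also write $q$ for its ultrapowers.
If $\cU$ is an ultrafilter on $J$ and $N=(N_j)\in\bN^J$, then
$\sigma_N$, $\bE_N$ and $\Pi_N$ denote the ultraproducts of the
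$\sigma_{N_j}$, $\bE_{N_j}$ and $\Pi_{N_j}$.
Thus $\bE_N=q\sigma_N$.
The set $\bN^J$ is directed by the pointwise order.

\begin{lem}
  \label{lem:level}
  Let $H$ be an $L$-space which is the closed linear span of an order
  interval $[-f,f]$, and let $T\colon H\to(P_\Gamma)_\cU$ be any
  operator.
  Then there is $N\in\bN^J$ such that $\bE_nqT=qT$ for all $n\geq N$.
\end{lem}
\begin{proof}
  We first recall why $T$ is order bounded
  (cf.\ \cite[Theorem~IV.1.5]{Sch}).
  Consider the elements $\sum_k|Tf_k|$, where $f=\sum_kf_k$ is a finite
  decomposition into positive elements.
  They have norm at most $\|T\|\|f\|$.
  They form an upward directed family, since any two decompositions have
  a common refinement.
  As the target is an $L$-space, this family has a supremum $g$.
  If $|y|\leq f$, then the decomposition $f=y^++y^-+(f-|y|)$ shows that
  $|Ty|\leq g$.

  Since $\cU$ is countably incomplete, $g$ has a representative $(g_j)$
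  consisting of finitely supported vectors.
  Hence $\Pi_Ng=g$ for some $N$.
  The operator $\id-\Pi_N$ is positive, so for $|y|\leq f$ we have
  \begin{gather*}
    |(\id-\Pi_N)Ty|\leq(\id-\Pi_N)g=0.
  \end{gather*}
  Therefore $T=\Pi_NT$, and $\bE_nqT=\bE_nq\Pi_NT=qT$ for $n\geq N$.
\end{proof}

Fix $\cU$, and put $P=\ell_1(\cI)_\cU$ and $F=(L_1)_\cU$.
Let $H$ be the closed linear span of $[-\one,\one]$ in $F$, where $\one$
is the class of the constant function.
This is a closed ideal, hence an $L$-space.
Let $\iota\colon H\to F$ be the inclusion.

For $k\in\bN$ let $r_k$ be the Rademacher function equal to $1$ on the
left half and to $-1$ on the right half of each member of $\cI_k$.
For $n\in\bN^J$ define $r_n\in H$ and $r_n^*\in F^*$ by
\begin{gather*}
  r_n=[r_{n_j}],\qquad r_n^*([f_j])=\lim_\cU\int r_{n_j}f_j.
\end{gather*}
Both have norm one, $r_n^*(r_n)=1$, and $r_n^*\bE_n=0$.

\begin{dfn}
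  For an operator $T\colon H\to F$ let
  \begin{gather*}
    \tau(T)=\inf_{N\in\bN^J}\,\sup_{n\geq N}\,|r_n^*(Tr_n)|.
  \end{gather*}
\end{dfn}

\begin{lem}
  \label{lem:tau}
  The function $\tau$ is a seminorm, $\tau(T)\leq\|T\|$ and
  $\tau(\iota)=1$.
  Moreover, $\tau(qT)=0$ for every operator $T\colon H\to P$.
\end{lem}
\begin{proof}
  Subadditivity holds because $\bN^J$ is directed, and the rest of the
  first sentence is clear.
  If $N$ is given by Lemma~\ref{lem:level} and $n\geq N$, then
  $r_n^*qT=r_n^*\bE_nqT=0$.
\end{proof}

The space $D$ is an $\sL_1$-space (see Lemma~\ref{lem:kappa} below), so
the following already shows that Stern's theorem fails for $p=1$.

\begin{thm}
  \label{thm:D}
  No ultrapower of $D$ is complemented in its bidual, or isomorphic to a
  complemented subspace of a Banach lattice.
\end{thm}
\begin{proof}
  The space $D_\cU$ is the kernel of $q\colon P\to F$, and it is locally
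  complemented in $P$.
  If the conclusion failed then $D_\cU$ would be complemented in $P$, by
  Lemma~\ref{lem:complemented}.
  Then $q$ would have a right inverse $s\colon F\to P$, giving
  $1=\tau(\iota)=\tau(qs\iota)=0$.
\end{proof}

\section{The Johnson--Lindenstrauss spaces}
\label{sec:JL}

To separate many ultratypes we need a quantitative version of this
argument.
Up to normalisation and the choice of the quotient map, the following
spaces are those of \cite{JL}.

\begin{dfn}
  For $s\geq0$ let $Z_s$ be the space $\ell_1(\cI)$ with the norm
  \begin{gather*}
    \|x\|_s=\|x\|+e^s\|qx\|.
  \end{gather*}
  A \emph{parameter set} is a countable set $S\subseteq[0,\infty)$
  containing $0$.
  For such a set, $X_S$ is the $\ell_1$-sum of the spaces $Z_s$ over all
  $(s,k)\in S\times\bN$.
\end{dfn}

\begin{lem}
  \label{lem:upper}
  Every $X_S$ is a separable $\sL_{1,2+}$-space, and
  $d(X_S,X_{S'})\leq e^{d_H(S,S')}$.
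\end{lem}
\begin{proof}
  Write an element of the range of $\Pi_n$ as $x=x'+x''$, with $x'$
  supported on $\bigcup_{m<n}\cI_m$ and $x''$ on $\cI_n$.
  The map $x\mapsto(x',e^sqx)$ is a linear bijection onto
  $\ell_1(\bigcup_{m<n}\cI_m)\oplus_1\bE_nL_1$, which is isometric to a
  finite dimensional $\ell_1$ space.
  Since $\|x''\|=\|qx''\|\leq\|qx\|+\|x'\|$, we have
  \begin{gather*}
    \|x'\|+e^s\|qx\|\leq\|x\|_s\leq2\bigl(\|x'\|+e^s\|qx\|\bigr).
  \end{gather*}
  Finite sums of these subspaces are dense in $X_S$, which proves the
  first assertion.

  For $s\leq t$ we have $\|x\|_s\leq\|x\|_t\leq e^{t-s}\|x\|_s$.
  Assume that $d_H(S,S')<r$, and consider the triples
  $(s,t,k)\in S\times S'\times\bN$ with $|s-t|<r$.
  Each $s\in S$ and each $t\in S'$ occurs in infinitely many of them.
  So $X_S$ and $X_{S'}$ are the $\ell_1$-sums of the $Z_s$ and of the
  $Z_t$, respectively, over these triples.
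  For each triple choose an isomorphism $Z_s\to Z_t$ of norm at most $1$
  with inverse of norm at most $e^r$, and take the sum.
\end{proof}

The lower bound is the heart of the matter.
We allow an additional $L$-space, which will be needed in the next
section.

\begin{prp}
  \label{prp:lower}
  Let $s\geq0$, let $S$ be a parameter set, $L$ an $L$-space (possibly
  zero), and $\cU$, $\cV$ ultrafilters.
  Assume that
  \begin{gather*}
    u\colon(Z_s)_\cU\to(X_S)_\cV\oplus_1L,
    \qquad
    w\colon(X_S)_\cV\oplus_1L\to(Z_s)_\cU
  \end{gather*}
  satisfy $wu=\id$.
  Then $\|u\|\|w\|\geq\frac1{21}e^{\dist(s,S)}$.
\end{prp}
\begin{proof}
  Put $m=\|u\|\|w\|\geq1$, $\lambda=e^{-s}$ and $K=e^{\dist(s,S)}$.
  Since $0\in S$ we have $\lambda\leq1/K$.

  We first present both spaces as kernels.
  The map $x\mapsto(x,e^sqx)$ identifies $Z_s$ isometrically with the
  kernel of $(x,f)\mapsto qx-\lambda f$ on $\ell_1(\cI)\oplus_1L_1$.
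  With $P$, $F$, $H$, $\iota$ and $\tau$ as in Section~\ref{sec:order},
  $(Z_s)_\cU$ is therefore the kernel of
  \begin{gather*}
    Q\colon A=P\oplus_1F\to F,\qquad Q(x,f)=qx-\lambda f.
  \end{gather*}
  Let $\Gamma=S\times\bN$, $P'=(P_\Gamma)_\cV$ and $F'=(F_\Gamma)_\cV$.
  Let $\Lambda\colon F'\to F'$ be the ultrapower of the operator which
  multiplies the coordinate $(t,k)$ by $e^{-t}$.
  Then $(X_S)_\cV\oplus_1L$ is the kernel of
  \begin{gather*}
    Q'\colon A'=P'\oplus_1F'\oplus_1L\to F',
    \qquad Q'(x,f,l)=qx-\Lambda f.
  \end{gather*}
  Both $Q$ and $Q'$ are quotient maps, since they are contractions
  extending $q$.
  Both kernels are $2$-locally complemented.
  Indeed, before taking ultrapowers and adding $L$ this follows from
  Lemma~\ref{lem:criterion}, applied to the ranges of the $\bE_n$ and to
  $s_n=(\sigma_n,0)$, and then Lemma~\ref{lem:local} applies.

  Lemma~\ref{lem:schanuel} now provides $\tilde u$, $\tilde w$, $v$,
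  $v'$ and $h$ such that
  \begin{gather*}
    vQ=Q'\tilde u,\qquad v'Q'=Q\tilde w,\qquad v'v=\id_F+Qh,
    \\
    \|\tilde u\|,\|v\|\leq2\|u\|,\qquad
    \|\tilde w\|,\|v'\|\leq2\|w\|,\qquad
    \|h\|\leq1+4m\leq5m.
  \end{gather*}
  If $R=(R_1,R_2)\colon H\to A$ is any operator then
  $QR=qR_1-\lambda R_2$, so by Lemma~\ref{lem:tau}
  \begin{gather}
    \label{eq:Q}
    \tau(QR)\leq\lambda\|R\|.
  \end{gather}
  This has two consequences:
  \begin{gather}
    \label{eq:start}
    1=\tau(\iota)\leq\tau(v'v\iota)+\tau(Qh\iota)
    \leq\tau(v'v\iota)+5\lambda m,
    \\
    \label{eq:Qprime}
    \tau(v'Q'R')=\tau(Q\tilde wR')\leq2\lambda\|w\|\|R'\|
    \qquad\text{for all }R'\colon H\to A'.
  \end{gather}

  Next we separate the parameters below $s$ from those above it.
  Let $\pi\colon F'\to F'$ be the ultrapower of the projection onto the
  coordinates $(t,k)$ with $t>s$.
  Let $\Theta\colon F'\to F'$ be the ultrapower of the operator which
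  multiplies the coordinate $(t,k)$ by $e^t$ if $t\leq s$ and by $0$
  otherwise.
  Since $|t-s|\geq\log K$ for all $t\in S$, we have
  \begin{gather*}
    \|\pi\Lambda\|\leq\frac\lambda K,\qquad
    \|\Theta\|\leq\frac1{\lambda K},\qquad
    \Lambda\Theta=\id-\pi.
  \end{gather*}
  Write $\tilde u(0,f)=(u_1f,u_2f,u_3f)$ for $f\in F$.
  Evaluating $vQ=Q'\tilde u$ at $(0,f)$ gives
  $\lambda v=\Lambda u_2-qu_1$.
  By Lemma~\ref{lem:level}, applied to $u_1\iota\colon H\to P'$, there
  is $N$ such that $(\id-\bE_N)qu_1\iota=0$.
  Thus
  \begin{gather}
    \label{eq:tail}
    \lambda(\id-\bE_N)v\iota=(\id-\bE_N)\Lambda u_2\iota.
  \end{gather}
  We decompose $v\iota=a+b+c$, where
  \begin{gather*}
    a=(\id-\pi)v\iota,\qquad
    b=\bE_N\pi v\iota,\qquad
    c=(\id-\bE_N)\pi v\iota,
  \end{gather*}
  and estimate the three terms.

  First, $a=\Lambda\Theta v\iota=Q'\circ(0,-\Theta v\iota,0)$.
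  By \eqref{eq:Qprime},
  \begin{gather*}
    \tau(v'a)\leq2\lambda\|w\|\cdot\frac{2\|u\|}{\lambda K}
    =\frac{4m}K.
  \end{gather*}
  Second, $b=q\sigma_N\pi v\iota=Q'\circ(\sigma_N\pi v\iota,0,0)$.
  By \eqref{eq:Qprime} again,
  \begin{gather*}
    \tau(v'b)\leq2\lambda\|w\|\cdot2\|u\|=4\lambda m.
  \end{gather*}
  Third, $\pi$ commutes with $\bE_N$, so applying $\pi$ to
  \eqref{eq:tail} yields $\lambda c=(\id-\bE_N)\pi\Lambda u_2\iota$.
  Hence $\|c\|\leq4\|u\|/K$, and
  \begin{gather*}
    \tau(v'c)\leq\|v'\|\|c\|\leq\frac{8m}K.
  \end{gather*}
  Substituting in \eqref{eq:start} we obtain
  $1\leq9\lambda m+12m/K\leq21m/K$, as desired.
\end{proof}

\begin{thm}
  \label{thm:main}
  For all parameter sets $S$ and $S'$,
  \begin{gather*}
    \tfrac1{21}\,e^{d_H(S,S')}\leq d_u(X_S,X_{S'})
    \leq d(X_S,X_{S'})\leq e^{d_H(S,S')}.
  \end{gather*}
  In particular, the following are equivalent:
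  \begin{enumerate}
  \item The spaces $X_S$ and $X_{S'}$ have isomorphic ultrapowers.
  \item The spaces $X_S$ and $X_{S'}$ are isomorphic.
  \item The Hausdorff distance $d_H(S,S')$ is finite.
  \end{enumerate}
\end{thm}
\begin{proof}
  For $s\in S$ the space $(Z_s)_\cU$ is $1$-complemented in
  $(X_S)_\cU$.
  By Proposition~\ref{prp:lower},
  $d\bigl((X_S)_\cU,(X_{S'})_\cV\bigr)\geq\frac1{21}e^{\dist(s,S')}$.
  Taking the supremum over $s$, and exchanging the roles of $S$ and
  $S'$, we get the first inequality.
  The second holds because an isomorphism induces one between
  ultrapowers, and the third is Lemma~\ref{lem:upper}.
\end{proof}

\begin{cor}
  \label{cor:count}
  There are exactly $2^{\aleph_0}$ ultratypes of $\sL_1$-spaces.
\end{cor}
\begin{proof}
  For an infinite $M\subseteq\bN$ let
  $S_M=\{0\}\cup\{2^n\colon n\in M\}$.
  If $n\in M\setminus M'$ then $\dist(2^n,S_{M'})\geq2^{n-1}$.
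  So as $M$ ranges over an almost disjoint family of size
  $2^{\aleph_0}$, the sets $S_M$ are at infinite Hausdorff distance from
  one another.
  There cannot be more ultratypes, since every Banach space has an
  ultrapower isometric to an ultrapower of a separable space
  \cite[Theorem~2.2]{Ste}.
\end{proof}

\section{Subspaces of $\ell_1$}
\label{sec:subspaces}

As in \cite{Lin70,JL}, we move our examples into $\ell_1$ by taking
kernels once more.
The point is that this operation cannot identify ultratypes, except by
adding an $L$-space.

\begin{dfn}
  Let $X$ be a separable infinite dimensional $\sL_1$-space.
  Choose $C\geq1$, increasing finite dimensional subspaces $X_n$ with
  dense union, and bases $\mathcal B_n$ of $X_n$, contained in the unit
  ball, such that the coordinate maps
  $s_n\colon X_n\to\ell_1(\mathcal B_n)$ have norm at most $C$.
  Define
  \begin{gather*}
    q_X\colon\ell_1\Bigl(\bigsqcup_n\mathcal B_n\Bigr)\to X,
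    \qquad q_X\delta_b=b,
    \qquad\text{and}\qquad
    \kappa(X)=\ker q_X.
  \end{gather*}
\end{dfn}

Nothing below depends on these choices.
For $X=L_1$ we take $\mathcal B_n=\{\one_I/|I|\colon I\in\cI_n\}$, so
that $\kappa(L_1)=D$.

\begin{lem}
  \label{lem:kappa}
  The operator $q_X$ is surjective, and $\kappa(X)$ is an infinite
  dimensional $\sL_1$-space, locally complemented in $\ell_1$.
\end{lem}
\begin{proof}
  We have $\|q_X\|\leq1$ and $q_Xs_n=\id$.
  So the image of the ball of radius $C$ is dense in the unit ball of
  $X$, whence surjectivity, and Lemma~\ref{lem:criterion} applies.

  Let $\Gamma_n=\bigsqcup_{k<n}\mathcal B_k$.
  The map $y\mapsto y-s_nq_Xy$ sends $\ell_1(\Gamma_n)$ onto
  $\kappa(X)\cap\ell_1(\Gamma_{n+1})$, and
  $\|y\|\leq\|y-s_nq_Xy\|\leq(1+C)\|y\|$.
  It remains to see that the union of these subspaces is dense.
  Let $z\in\kappa(X)$ and let $y$ be its restriction to $\Gamma_n$.
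  Then $\|q_Xy\|\leq\|z-y\|$, so
  $\|z-(y-s_nq_Xy)\|\leq(1+C)\|z-y\|$, which tends to zero with $n$.
\end{proof}

\begin{lem}
  \label{lem:descent}
  Let $X$ and $Y$ be separable infinite dimensional $\sL_1$-spaces, and
  $L$ an $L$-space.
  \begin{enumerate}
  \item If $\kappa(X)_\cU$ is isomorphic to a complemented subspace of
    $\kappa(Y)_\cV\oplus L$, then $X_\cU$ is isomorphic to a
    complemented subspace of $Y_\cV\oplus(\ell_1)_\cU$.
  \item If $\kappa(X)_\cU$ is isomorphic to a complemented subspace of
    $L$, then $X_\cU$ is isomorphic to a complemented subspace of
    $(\ell_1)_\cU$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Apply Lemma~\ref{lem:schanuel} with $Q=(q_X)_\cU$.
  For the first item let $Q'\colon(\ell_1)_\cV\oplus_1L\to Y_\cV$ be
  $(q_Y)_\cV$ on the first summand and zero on the second.
  For the second let $Q'$ be the map $L\to\{0\}$.
  The kernels are locally complemented by Lemmas \ref{lem:kappa} and
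  \ref{lem:local}.
\end{proof}

Let $D_0=L_1$ and $D_{k+1}=\kappa(D_k)$.
For $k\geq1$ these are the iterated kernels of \cite{Lin70}.

\begin{thm}
  \begin{enumerate}
  \item There are exactly $2^{\aleph_0}$ ultratypes of $\sL_1$-subspaces
    of $\ell_1$.
  \item The spaces $D_k$ have pairwise distinct ultratypes.
    For $k\geq1$, no ultrapower of $D_k$ is complemented in its bidual,
    or isomorphic to a complemented subspace of a Banach lattice.
  \end{enumerate}
\end{thm}
\begin{proof}
  Assume that $\kappa(X_S)_\cU$ and $\kappa(X_{S'})_\cV$ are isomorphic.
  By Lemma~\ref{lem:descent}, $(X_S)_\cU$ is isomorphic to a
  complemented subspace of $(X_{S'})_\cV\oplus_1(\ell_1)_\cU$.
  By Proposition~\ref{prp:lower}, $\dist(s,S')$ is bounded as $s$ ranges
  over $S$.
  By symmetry $d_H(S,S')<\infty$, and we conclude as in
  Corollary~\ref{cor:count}.

  By Theorem~\ref{thm:D}, Lemma~\ref{lem:descent}(ii) and induction, for
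  $k\geq1$ no ultrapower of $D_k$ is isomorphic to a complemented
  subspace of an $L$-space.
  Since $(D_k)_\cU$ is locally complemented in $(\ell_1)_\cU$, the last
  assertion follows from Lemma~\ref{lem:complemented}.
  Finally, assume that $(D_k)_\cU$ and $(D_j)_\cV$ are isomorphic, with
  $j<k$.
  Applying Lemma~\ref{lem:descent}(i) $j$ times, we find that
  $(D_{k-j})_\cU$ is isomorphic to a complemented subspace of the sum of
  $(L_1)_\cV$ and an $L$-space, a contradiction.
\end{proof}

\section{An application: the complexity of isomorphic equivalence}
\label{sec:complexity}

We conclude by showing that the spaces $X_S$ reproduce the distance
$d_u$ between arbitrary Banach spaces.
For this we view Banach spaces as structures, in a countable signature,
of the unbounded continuous logic of \cite{BY08}.
Let $\bS$ be the set of complete theories of infinite dimensional Banach
spaces, with the logic topology.
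We need the following, from \cite[Sections 3 and 4]{BY08} and
\cite[Theorem~10.7]{HI}.

\begin{fct}
  \label{fct:logic}
  \begin{enumerate}
  \item The space $\bS$ is compact and metrisable, and the theory of an
    ultraproduct of spaces $X_j$ along $\cU$ is $\lim_\cU\Th(X_j)$.
  \item Two Banach spaces have the same theory if and only if they have
    isometric ultrapowers.
  \end{enumerate}
\end{fct}

For $p,p'\in\bS$ let
\begin{gather*}
  \rho(p,p')=\inf\{\log d(E,E')\colon E\models p,\ E'\models p'\}
  \in[0,\infty].
\end{gather*}
Up to normalisation, this is the Banach--Mazur distance between types of
\cite[Section~7]{BY08}, in the case of no variables and no parameters.

\begin{lem}
  \label{lem:rho}
  The function $\rho$ is a lower semicontinuous $[0,\infty]$-valued
  pseudometric on $\bS$, and $\rho(\Th X,\Th Y)=\log d_u(X,Y)$.
\end{lem}
\begin{proof}
  Assume that $p_n\to p$, $p_n'\to p'$ and $\rho(p_n,p_n')<r$.
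  Choose models $E_n\models p_n$ and $E_n'\models p_n'$, and
  isomorphisms $E_n\to E_n'$ of norm at most $1$ with inverses of norm
  at most $e^r$.
  Their ultraproduct shows that $\rho(p,p')\leq r$.
  This proves lower semicontinuity.

  If $\Th E'=\Th G$ then $E'_\cU$ and $G_\cU$ are isometric for some
  $\cU$, so $d(E_\cU,G'_\cU)\leq d(E,E')\,d(G,G')$ for any $E$ and $G'$.
  This gives the triangle inequality.

  Since ultrapowers preserve theories,
  $\rho(\Th X,\Th Y)\leq\log d_u(X,Y)$.
  Conversely, let $\Th E=\Th X$ and $\Th E'=\Th Y$.
  Choose $\cU$ with $X_\cU$ isometric to $E_\cU$, and then $\cV$ with
  $(E'_\cU)_\cV$ isometric to $Y_\cV$.
  Then $d\bigl((X_\cU)_\cV,Y_\cV\bigr)\leq d(E,E')$, and $(X_\cU)_\cV$
  is an ultrapower of $X$.
\end{proof}

We equip $\bR^\bN$ with the product topology and with the
$[0,\infty]$-valued distance $\|x-y\|_\infty$.
The first item of the next lemma is an elementary relative of results of
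\cite{Ros} and \cite{BY13}.

\begin{lem}
  \label{lem:embed}
  \begin{enumerate}
  \item There is a Borel map $\varphi\colon\bS\to\bR^\bN$ such that
    $\|\varphi(p)-\varphi(p')\|_\infty=\rho(p,p')$.
  \item There are continuous functions $s_m\colon\bR^\bN\to[0,\infty)$,
    for $m\geq0$, such that $s_0=0$, the values $s_m(x)$ are distinct
    for each $x$, and the parameter sets
    $S(x)=\{s_m(x)\colon m\geq0\}$ satisfy
    $d_H(S(x),S(y))=\|x-y\|_\infty$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $(C_n)$ be the closures of the non empty members of a countable
  base of $\bS$.
  Let the coordinates of $\varphi$ be the functions
  $\varphi_{n,k}(p)=\min\{k,\rho(p,C_n)\}$, for $n,k\in\bN$.
  They are $1$-Lipschitz for $\rho$.
  Since $C_n$ is compact they are lower semicontinuous, hence Borel.
  If $0\leq r<\rho(p,p')$ then $\{p''\colon\rho(p,p'')>r\}$ is an open
  neighbourhood of $p'$, so it contains some $C_n$ with $p'\in C_n$.
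  For $k\geq r$ we then have $\varphi_{n,k}(p)\geq r$ and
  $\varphi_{n,k}(p')=0$.
  This proves the first item.

  For the second, let $(n_m)_{m\geq0}$ list every natural number
  infinitely often.
  Let $c_m(x)$ be the truncation of $x_{n_m}$ to $[-m,m]$, and put
  $s_m(x)=3m^2+c_m(x)$.
  For $m\neq m'$ we have
  \begin{gather*}
    |s_m(x)-s_{m'}(y)|\geq3|m^2-m'^2|-(m+m')\geq2(m+m'),
  \end{gather*}
  while $|s_m(x)-s_m(y)|\leq2m$.
  Hence $\dist(s_m(x),S(y))=|c_m(x)-c_m(y)|$, and the supremum of these
  numbers is $\|x-y\|_\infty$.
\end{proof}

As in \cite{CDDK}, we code separable infinite dimensional Banach spaces
by norms on $c_{00}$, with the standard Borel structure generated by
evaluation at vectors with rational coordinates.
The map $X\mapsto\Th X$ is then Borel.
Indeed, by induction on formulae, the value of a formula at a tuple of
rational vectors is a Borel function of the norm, since quantifiers may
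be restricted to the countable dense set of rational vectors.
The map $x\mapsto X_{S(x)}$ is Borel as well, because $X_{S(x)}$ is the
completion of $c_{00}(\bN\times\bN\times\cI)$ in a norm whose value at
each vector depends continuously on $x$.

\begin{thm}
  To every infinite dimensional Banach space $X$ one can associate a
  separable $\sL_{1,2+}$-space $X^\sharp$, depending only on $\Th X$ and
  in a Borel manner, such that
  \begin{gather*}
    \tfrac1{21}\,d_u(X,Y)\leq d_u(X^\sharp,Y^\sharp)
    \leq d(X^\sharp,Y^\sharp)\leq d_u(X,Y).
  \end{gather*}
  In particular, $X$ and $Y$ have isomorphic ultrapowers if and only if
  $X^\sharp$ and $Y^\sharp$ do, if and only if $X^\sharp$ and $Y^\sharp$
  are isomorphic.
\end{thm}
\begin{proof}
  Let $X^\sharp=X_{S(\varphi(\Th X))}$.
  By Lemmas \ref{lem:rho} and \ref{lem:embed}, the Hausdorff distance
  between the parameter sets of $X^\sharp$ and $Y^\sharp$ is
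  $\log d_u(X,Y)$.
  Now apply Theorem~\ref{thm:main}.
\end{proof}

Let $E_{\ell_\infty}$ be the relation $x-y\in\ell_\infty$ on $\bR^\bN$.
Rosendal \cite{Ros} proved that every $K_\sigma$ equivalence relation on
a Polish space is Borel reducible to it.
This includes the relation $E_1$ of eventual equality of sequences in
the Cantor set, which by \cite{KL} is not Borel reducible to the orbit
equivalence relation of any Borel action of a Polish group.

\begin{cor}
  Isomorphic equivalence of separable infinite dimensional Banach spaces
  is Borel bireducible with $E_{\ell_\infty}$, and so is its restriction
  to $\sL_1$-spaces.
  In particular, ultratypes of separable $\sL_1$-spaces cannot be
  classified in a Borel manner by the orbits of a Polish group action.
\end{cor}
\begin{proof}
  By Lemmas \ref{lem:rho} and \ref{lem:embed}, the map
  $X\mapsto\varphi(\Th X)$ reduces isomorphic equivalence to
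  $E_{\ell_\infty}$.
  By Lemma~\ref{lem:embed} and Theorem~\ref{thm:main}, the map
  $x\mapsto X_{S(x)}$ is a reduction in the other direction, and its
  values are $\sL_1$-spaces.
\end{proof}

\begin{thebibliography}{ACCGM13}

\bibitem[ACCGM13]{ACCGM}
A.~Avil\'es, F.~Cabello S\'anchez, J.~M.~F. Castillo, M.~Gonz\'alez and
Y.~Moreno, \emph{On ultrapowers of Banach spaces of type $\sL_\infty$},
Fund. Math. \textbf{222} (2013), 195--212.

\bibitem[Ben08]{BY08}
I.~Ben~Yaacov, \emph{Continuous first order logic for unbounded metric
structures}, J. Math. Log. \textbf{8} (2008), 197--223.

\bibitem[Ben13]{BY13}
I.~Ben~Yaacov, \emph{Lipschitz functions on topometric spaces},
J. Log. Anal. \textbf{5} (2013), Paper~8.

\bibitem[CDDK22]{CDDK}
M.~C\'uth, M.~Dole\v{z}al, M.~Doucha and O.~Kurka,
\emph{Polish spaces of Banach spaces},
Forum Math. Sigma \textbf{10} (2022), e26.

\bibitem[FJT75]{FJT}
T.~Figiel, W.~B. Johnson and L.~Tzafriri, \emph{On Banach lattices and
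spaces having local unconditional structure, with applications to Lorentz
function spaces}, J. Approx. Theory \textbf{13} (1975), 395--412.

\bibitem[GJS11]{GJS}
S.~Gao, S.~Jackson and B.~Sar\i, \emph{On the complexity of the uniform
homeomorphism relation between separable Banach spaces},
Trans. Amer. Math. Soc. \textbf{363} (2011), 3071--3099.

\bibitem[Hei80]{Hei}
S.~Heinrich, \emph{Ultraproducts in Banach space theory},
J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem[HH86]{HH}
S.~Heinrich and C.~W. Henson, \emph{Banach space model theory. II.
Isomorphic equivalence}, Math. Nachr. \textbf{125} (1986), 301--317.

\bibitem[HI02]{HI}
C.~W. Henson and J.~Iovino, \emph{Ultraproducts in analysis},
Analysis and Logic, London Math. Soc. Lecture Note Ser., vol.~262,
Cambridge University Press, 2002.

\bibitem[HM83]{HM}
C.~W. Henson and L.~C. Moore, Jr., \emph{Nonstandard analysis and the
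theory of Banach spaces}, Lecture Notes in Math., vol.~983, Springer,
1983, pp.~27--112.

\bibitem[JL80]{JL}
W.~B. Johnson and J.~Lindenstrauss, \emph{Examples of $\sL_1$ spaces},
Ark. Mat. \textbf{18} (1980), 101--106.

\bibitem[Kal84]{Kal}
N.~J. Kalton, \emph{Locally complemented subspaces and $\sL_p$-spaces for
$0<p<1$}, Math. Nachr. \textbf{115} (1984), 71--97.

\bibitem[KL97]{KL}
A.~S. Kechris and A.~Louveau, \emph{The classification of hypersmooth
Borel equivalence relations}, J. Amer. Math. Soc. \textbf{10} (1997),
215--242.

\bibitem[Lin64]{Lin64}
J.~Lindenstrauss, \emph{On a certain subspace of $\ell_1$},
Bull. Acad. Polon. Sci. \textbf{12} (1964), 539--542.

\bibitem[Lin70]{Lin70}
J.~Lindenstrauss, \emph{A remark on $\sL_1$ spaces},
Israel J. Math. \textbf{8} (1970), 80--82.

\bibitem[LT79]{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II},
Springer, 1979.

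\bibitem[Ros05]{Ros}
C.~Rosendal, \emph{Cofinal families of Borel equivalence relations and
quasiorders}, J. Symbolic Logic \textbf{70} (2005), 1325--1340.

\bibitem[Sch74]{Sch}
H.~H. Schaefer, \emph{Banach lattices and positive operators},
Springer, 1974.

\bibitem[Ste78]{Ste}
J.~Stern, \emph{Ultrapowers and local properties of Banach spaces},
Trans. Amer. Math. Soc. \textbf{240} (1978), 231--252.

\end{thebibliography}

\end{document}
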